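\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}^1}
\newcommand{\Law}{\mathcal L^1}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\begin{document}

\title{A coupling proof of the Bismut formula for conditional McKean--Vlasov SDEs driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
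We give a short proof of the Bismut formula of Chen and Zhang for conditional McKean--Vlasov SDEs with common Markovian switching and fractional noise of Hurst index $H>1/2$. Under their assumptions and with their weight, we obtain full Lions differentiability for every bounded measurable terminal function and every initial law with finite second moment. The proof combines an explicit coupling, a stopped Girsanov expansion and a deterministic interpolation inequality. It uses no Malliavin calculus and no approximation of the terminal function, and it gives in addition a power bound for the remainder in total variation. The gradient estimate and the stability of Lions derivatives under changes of the transition rates follow.
\end{abstract}

\section{Introduction}

Let $X$ solve a McKean--Vlasov equation with initial law $\mu$, and put $(P_Tf)(\mu)=\E f(X_T)$. When the noise is non-degenerate, $P_Tf$ can be differentiable in $\mu$ although $f$ is only bounded and measurable. A Bismut formula \cite{Bismut,EL} expresses this by writing the derivative as $\E[f(X_T)M]$, with a weight $M$ that does not involve $f$.

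For the Lions derivative, Ren and Wang \cite{RW} proved such a formula under Brownian noise, and Bao et al.\ \cite{BRW} allowed path dependence. Fan et al.\ \cite{FHSY} treated fractional noise. Recently, Chen and Zhang \cite[Theorem~4.7]{CZ} obtained the formula for $H>1/2$ in a common Markovian environment, assuming only bounded H\"older first derivatives of the drift, and used it to study perturbations of the transition rates. Their proof follows the Malliavin approach of \cite{RW,FHSY}. It constructs a weight for each intermediate initial law and each starting time $s_0<T$, and proves that the weights vary continuously with the initial law. Since $f$ is evaluated at the perturbed solution, it then needs a martingale limit $s_0\uparrow T$, continuity in total variation, and Lusin's theorem.

Another route to derivative formulas is coupling by change of measure, introduced by Arnaudon et al.\ \cite{ATW}; see Wang \cite[Section~2]{Wang}. Fan \cite{Fan} applied it to fractional equations, and Huang and Wang \cite{HW} to distribution-dependent ones. Closest to our argument is the work of Fan, Huang and Ling \cite{FHL}, who derived log-Harnack inequalities and Bismut formulas for fractional McKean--Vlasov equations without switching. They freeze the perturbed flow of laws and steer a solution of the resulting equation onto $X_T$, and we do the same. For $H>1/2$, however, their mean-square estimate of the Girsanov shift \cite[Section~4.1.1]{FHL} requires initial moments of order greater than two.

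Two observations let us work with second moments only, uniformly in the direction of the perturbation. First, a Girsanov transform can be expanded to first order as soon as the shift is close in $L^1$ to a small square-integrable process (Lemma~\ref{lem:girsanov}). The shift itself need not have a second moment. Second, the inverse Volterra operator satisfies a pathwise interpolation inequality between the supremum norm and a H\"older norm which ignores the switches (Lemma~\ref{lem:volterra}). It is therefore enough to show that the linearization error is small in the supremum norm and has a crude H\"older bound. In the resulting expansion $f$ is evaluated only at $X_T$, so its lack of regularity causes no work.

Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:wp} constructs the solution. Section~\ref{sec:bismut} proves Lions differentiability and the Bismut formula, with one short proof placed in the appendix. Section~\ref{sec:app} deduces the stability theorem \cite[Theorem~5.2]{CZ}. No result of \cite{CZ} is used. We do not revisit their two-state example, or their well-posedness theorem for law-dependent noise, a case which their Bismut formula does not cover.

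\section{Model Formulation}\label{sec:model}

Fix $T>0$ and $H\in(1/2,1)$, and put $\alpha:=H-\frac12\in(0,\frac12)$. We write $|\cdot|$ for the Euclidean and Frobenius norms. For functions on $[0,T]$, the symbols $\|\cdot\|_\infty$, $\|\cdot\|_{L^2}$ and $[\,\cdot\,]_\beta$ stand for the supremum norm, the $L^2(0,T)$ norm and the $\beta$-H\"older seminorm. The space $\mathcal P_2(\R^d)$ of laws with finite second moment carries the Wasserstein distance $W_2$.

Let $(\Omega,\PP)=(\Omega^0\times\Omega^1,\PP^0\otimes\PP^1)$, with expectations $\E$, $\E^0$ and $\E^1$. The first factor carries a Markov chain $r$ on a finite set $\mathbb S$, with generator $Q=(q_{ij})$, a fixed initial state and natural filtration $(\mathscr F^0_t)$. Its number of jumps on $[0,T]$ is denoted by $N$; it is stochastically dominated by a Poisson variable. The second factor carries a $d$-dimensional Wiener process $W$ and an independent $\sigma$-field $\mathscr F^1_0$ on which every law in $\mathcal P_2(\R^d)$ can be realized. Together they generate $(\mathscr F^1_t)$. We use the product filtration on $\Omega$, and all filtrations are augmented.

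We write $\Law$ for the law under $\PP^1$ with $\omega^0$ held fixed. For an adapted process, $\Law(X_t)$ is the conditional law $\mathcal L(X_t\mid\mathscr F^0_t)$. A square-integrable It\^o integral against $W$ may likewise be computed with $\omega^0$ fixed, for a.e.\ $\omega^0$, as one sees by approximating with simple integrands.

The fractional Brownian motion is
\[
 B^H_t=\int_0^tK_H(t,s)\dd W_s,\qquad
 K_H(t,s)=c_Hs^{-\alpha}\int_s^ta^\alpha(a-s)^{\alpha-1}\dd a,
\]
where $c_H>0$ is a normalizing constant; see \cite[Chapter~5]{Nualart}. Set
\[
 (K_Hv)(t):=\int_0^tK_H(t,s)v_s\dd s,\qquad
 (I^\beta g)(t):=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}g_s\dd s.
\]
We use the classical description of the Cameron--Martin space \cite[Theorem~2.1]{DU}: $K_H$ is an isomorphism from $L^2(0,T)$ onto $I^{1+\alpha}(L^2(0,T))$. In particular,
\begin{equation}\label{eq:DU}
 \|K_H^{-1}I^{1+\alpha}g\|_{L^2}\le C\|g\|_{L^2}.
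\end{equation}
When $\int_0^\cdot u_s\dd s$ lies in this range, define
\[
 \K u:=K_H^{-1}\Big(\int_0^\cdot u_s\dd s\Big),
 \quad\text{so that}\quad
 (\K u)_t=\frac{t^\alpha}{c_H\Gamma(\alpha)}\frac{\mathrm d}{\mathrm dt}I^{1-\alpha}(s^{-\alpha}u_s)(t)
 \quad\text{for a.e. }t.
\]
Taking the derivative from the left shows that $\K$ preserves progressive measurability.

Given $\xi\in L^2(\Omega^1,\mathscr F^1_0;\R^d)$ with law $\mu$, the equation under study is
\begin{equation}\label{eq:sde}
 X_t=\xi+\int_0^tb(s,X_s,\mu_s,r_s)\dd s+Z_t,\qquad \mu_t=\Law(X_t).
\end{equation}
Here $Z_t=\int_0^t\sigma_s\,\delta B^H_s$ with $\sigma_s:=\sigma(s,r_s)\in\R^{d\times d}$. The integrand depends only on $\omega^0$, so this divergence integral is the Wiener integral
\begin{equation}\label{eq:Z}
 Z_t=\int_0^t\Big(\int_s^t\sigma_a\,\partial_aK_H(a,s)\dd a\Big)\dd W_s.
\end{equation}

Constants $C$ may depend on $T$, $H$, $d$, the bounds and exponents fixed below, and the second moment of $\mu$. They never depend on $\omega^0$, on the direction $\phi$ or on the test function $f$. Constants $C_Q$ may also depend on $Q$.

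\section{Well-posedness}\label{sec:wp}

\begin{assumption}\label{ass:lip}
The maps $b$ and $\sigma$ are measurable, and there is a constant $K$ such that, for $t\in[0,T]$ and all values of the other arguments,
\[
 |b(t,x,\mu,i)-b(t,y,\nu,i)|\le K\big(|x-y|+W_2(\mu,\nu)\big),\qquad
 |b(t,0,\delta_0,i)|+|\sigma(t,i)|\le K.
\]
\end{assumption}

\begin{lemma}\label{lem:wp}
Under Assumption~\ref{ass:lip}, equation \eqref{eq:sde} has a unique adapted solution in $L^2(\Omega;C([0,T];\R^d))$, and its law depends on $\xi$ only through $\mu$. For each $H'\in(0,H)$,
\[
 \E^1\big(\|X\|_\infty^2+[X]_{H'}^2\big)\le C,\qquad\PP^0\text{-a.s.}
\]
\end{lemma}

\begin{proof}
For fixed $\omega^0$ the process $Z$ is Gaussian. Since $\partial_aK_H\ge0$, \eqref{eq:Z} gives
$\E^1|Z_t-Z_s|^2\le C\E^1|B^H_t-B^H_s|^2\le C|t-s|^{2H}$. Kolmogorov's criterion provides a continuous version with $\E^1[Z]_{H'}^2\le C$.

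As a function of $X$, the right-hand side of \eqref{eq:sde} has Lipschitz constant at most $2K/\lambda$ for the norm $(\E\sup_te^{-2\lambda t}|X_t|^2)^{1/2}$. For $\lambda>2K$ it has a unique fixed point. The laws of the Picard iterates started from $0$ depend on $\xi$ only through $\mu$, and so does the law of their limit.

For a.e.\ $\omega^0$, the drift is bounded by $K(1+\|X\|_\infty+(\E^1\|X\|^2_\infty)^{1/2})$, and the same holds on each interval $[0,t]$. Gronwall's inequality gives $\E^1\|X\|_\infty^2\le C$. The bound on the drift then controls $[X-Z]_{H'}$.
\end{proof}

\section{Bismut Formula}\label{sec:bismut}

Write $L^2_\mu:=L^2(\R^d\to\R^d,\mu)$. A function $F$ on $\mathcal P_2(\R^d)$ is \emph{$L$-differentiable} at $\mu$ if $\phi\mapsto F(\mu\circ(\mathrm{Id}+\phi)^{-1})$ is Fr\'echet differentiable at $0\in L^2_\mu$. The gradient is denoted by $D^LF(\mu)$, and $D^L_\phi F(\mu):=\langle D^LF(\mu),\phi\rangle_{L^2_\mu}$.

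From now on we impose Assumption~\ref{ass:lip} and the following two conditions, which are Assumptions~4.2 and~4.3 of \cite{CZ}.

\begin{assumption}\label{ass:b}
The drift is differentiable in $x$ and $L$-differentiable in $\mu$, and $|\nabla_xb|+|D^Lb|\le K$. For some $\alpha_0\in(\alpha,1]$ and $\beta_0,\gamma_0\in(1-\frac1{2H},1]$,
\begin{multline}\label{eq:holder}
 |\nabla_xb(t,x,\mu,i)-\nabla_xb(s,y,\nu,i)|+|D^Lb(t,x,\mu,i)(z)-D^Lb(s,y,\nu,i)(z')|\\
 \le K\big(|t-s|^{\alpha_0}+|x-y|^{\beta_0}+|z-z'|^{\gamma_0}+W_2(\mu,\nu)\big).
\end{multline}
\end{assumption}

\begin{assumption}\label{ass:sigma}
Each $\sigma(t,i)$ is invertible with $|\sigma^{-1}(t,i)|\le K$, and for some $\zeta_0\in(\alpha,1]$ one has $|\sigma^{-1}(t,i)-\sigma^{-1}(s,i)|\le K|t-s|^{\zeta_0}$.
\end{assumption}

Put $\theta:=\beta_0\wedge\gamma_0$. Since $H\theta>\alpha$, we can fix
\[
 \kappa\in\big(\alpha,\ \alpha_0\wedge\zeta_0\wedge H\theta\big),\qquad
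 \rho:=\alpha/\kappa\in(0,1),\qquad H':=\kappa/\theta<H.
\]
As the derivatives are bounded, the right-hand side of \eqref{eq:holder} may be replaced by
\begin{equation}\label{eq:holder2}
 C\big(|t-s|^\kappa+|x-y|^\theta+|z-z'|^\theta+W_2(\mu,\nu)^\theta\big).
\end{equation}
We also need the usual chain rule \cite[Theorem~2.1]{BRW}: if $D^LF(\mu)(z)$ is bounded and jointly continuous, then for $V,J\in L^2(\Omega^1;\R^d)$,
\begin{equation}\label{eq:chain}
 \frac{\mathrm d}{\mathrm d\lambda}F\big(\Law(V+\lambda J)\big)
 =\E^1\big[D^LF\big(\Law(V+\lambda J)\big)(V+\lambda J)\,J\big].
\end{equation}

A tilde denotes a copy on a second copy of $\Omega^1$, with the same $\omega^0$, and $\tE$ integrates over that copy only. Set
\[
 A_t:=\nabla_xb(t,X_t,\mu_t,r_t),\qquad D_t:=D^Lb(t,X_t,\mu_t,r_t)(\widetilde X_t).
\]
For $\phi\in L^2_\mu$, the contraction argument of Lemma~\ref{lem:wp} gives a unique adapted solution of
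\begin{equation}\label{eq:G}
 G'_t=A_tG_t+\tE[D_t\widetilde G_t],\qquad G_0=\phi(\xi),
\end{equation}
in $L^2(\Omega;C([0,T];\R^d))$. The control and the weight are
\begin{equation}\label{eq:weight}
 u_t:=\frac1T\sigma_t^{-1}\Big(G_t+t\,\tE[D_t\widetilde G_t]\Big),\qquad
 M^\phi:=\int_0^T\langle(\K u)_t,\mathrm dW_t\rangle.
\end{equation}
Both are linear in $\phi$, and we shall see that $M^\phi$ is well defined. In the notation of \cite{CZ}, $\int_0^\cdot u_s\dd s=R_Hh_0^{0,\phi}$, so $M^\phi$ is exactly their weight.

\emph{In the next four lemmas $\omega^0$ is fixed} outside a null set. For a vector- or matrix-valued function $y$ on $[0,T]$, define
\[
 \|y\|_\kappa:=\|y\|_\infty+\sup\Big\{\frac{|y_t-y_s|}{|t-s|^\kappa}:\ s\ne t,\ r_s=r_t\Big\}.
\]
This norm satisfies $\|yz\|_\kappa\le\|y\|_\kappa\|z\|_\kappa$, and Assumption~\ref{ass:sigma} gives $\|\sigma^{-1}\|_\kappa\le C$. The switches enter the proof only through the following inequality.

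\begin{lemma}\label{lem:volterra}
If $\|y\|_\kappa<\infty$, then $\K y$ is defined and
\[
 \|\K y\|_{L^2}\le C\sqrt{1+N}\,\|y\|_\infty^{1-\rho}\|y\|_\kappa^\rho.
\]
\end{lemma}

\begin{proof}
Extend $y$ by zero to $\R$, and let $h>0$. The set of $t$ for which $[t-h,t]$ contains $0$, $T$ or a jump time of $r$ in $[0,T]$ has measure at most $(N+2)h$. Moreover, $y-y_{\cdot-h}$ is supported on a set of measure at most $2T$. Hence
\[
 \|y-y_{\cdot-h}\|_{L^2(0,\infty)}
 \le C\min\{\|y\|_\infty,\|y\|_\kappa h^\kappa\}+C\|y\|_\infty\sqrt{(1+N)(h\wedge T)}.
\]
We integrate against $h^{-1-\alpha}\dd h$ over $(0,\infty)$. By scaling and $0<\alpha<\kappa$, the first term gives $C\|y\|_\infty^{1-\rho}\|y\|_\kappa^\rho$. Since $\alpha<\frac12$, the second gives $C\sqrt{1+N}\|y\|_\infty$. Thus the Marchaud derivative (cf.\ \cite[Section~13]{SKM})
\[
 g:=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{y-y_{\cdot-h}}{h^{1+\alpha}}\dd h
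\]
converges absolutely in $L^2(0,\infty)$, and its norm obeys the asserted bound. Its Laplace transform at $p>0$ is
\[
 \widehat g(p)=\widehat y(p)\,\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{1-e^{-ph}}{h^{1+\alpha}}\dd h=p^\alpha\widehat y(p).
\]
As $I^\alpha$ multiplies Laplace transforms by $p^{-\alpha}$, we get $y=I^\alpha g$ a.e. Therefore $\int_0^\cdot y_s\dd s=I^{1+\alpha}g$, and \eqref{eq:DU} applies.
\end{proof}

By \eqref{eq:Z} and Fubini's theorem, replacing $W$ by $W-\int_0^\cdot v_s\dd s$ turns $Z$ into
\[
 Z^v_t:=Z_t-\int_0^t\sigma_s\dd(K_Hv)(s).
\]
The next lemma expands the effect of this shift to first order. It is proved in Appendix~\ref{app:girsanov}.

\begin{lemma}\label{lem:girsanov}
Let $v,w$ be progressively measurable processes on $\Omega^1$ with paths in $L^2(0,T)$, and suppose that
\[
 \ell:=\E^1\|w\|_{L^2}^2+\E^1\|v-w\|_{L^2}<\infty.
\]
Put $M:=\int_0^T\langle w_t,\mathrm dW_t\rangle$. For every $\mathscr F^1_0$-measurable $\R^d$-valued $\zeta$ and every Borel function $\Phi$ on $\R^d\times C([0,T];\R^d)$ with $|\Phi|\le1$,
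\[
 \big|\E^1\Phi(\zeta,Z)-\E^1[\Phi(\zeta,Z^v)(1+M)]\big|\le C\ell,
\]
where $C$ is an absolute constant.
\end{lemma}

We now construct the coupling. Let $Y$ solve \eqref{eq:sde} with $Y_0=\xi+\phi(\xi)$, and put
\[
 \nu_t:=\Law(Y_t),\qquad\Delta:=Y-X,\qquad X^\lambda:=X+\lambda\Delta.
\]
Define the averaged derivatives
\begin{align*}
 \bar A_t&:=\int_0^1\nabla_xb\big(t,X^\lambda_t,\Law(X^\lambda_t),r_t\big)\dd\lambda,\qquad
 \widehat A_t:=\int_0^1\nabla_xb\big(t,Y_t-\tfrac{\lambda t}T\Delta_t,\nu_t,r_t\big)\dd\lambda,\\
 \bar D_t&:=\int_0^1D^Lb\big(t,X^\lambda_t,\Law(X^\lambda_t),r_t\big)(\widetilde X^\lambda_t)\dd\lambda,
\end{align*}
and the nonlinear counterpart of the control $u$,
\begin{equation}\label{eq:ubar}
 \bar u_t:=\frac1T\sigma_t^{-1}\Big(\Delta_t+t\,\tE[\bar D_t\widetilde\Delta_t]+t(\bar A_t-\widehat A_t)\Delta_t\Big).
\end{equation}

\begin{lemma}\label{lem:coupling}
The process $U_t:=Y_t-\frac tT\Delta_t$ satisfies $U_T=X_T$ and
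\[
 U_t=Y_0+\int_0^tb(s,U_s,\nu_s,r_s)\dd s+Z_t-\int_0^t\sigma_s\bar u_s\dd s.
\]
\end{lemma}

\begin{proof}
The noise cancels in $\Delta$, so \eqref{eq:chain} gives
\begin{equation}\label{eq:Delta}
 \Delta'_t=b(t,Y_t,\nu_t,r_t)-b(t,X_t,\mu_t,r_t)=\bar A_t\Delta_t+\tE[\bar D_t\widetilde\Delta_t].
\end{equation}
Also $b(t,Y_t,\nu_t,r_t)=b(t,U_t,\nu_t,r_t)+\frac tT\widehat A_t\Delta_t$. Hence
\[
 (U-Z)'_t=b(t,Y_t,\nu_t,r_t)-\tfrac1T(\Delta_t+t\Delta_t')=b(t,U_t,\nu_t,r_t)-\sigma_t\bar u_t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:estimates}
If $\varepsilon:=\|\phi\|_{L^2_\mu}\le1$, then
\[
 \E^1\|u\|_\kappa^2\le C\varepsilon^2,\qquad
 \E^1\|\bar u\|_\kappa\le C\varepsilon,\qquad
 \E^1\|\bar u-u\|_\infty\le C\varepsilon^{1+\theta}.
\]
\end{lemma}

\begin{proof}
Put $m:=|\phi(\xi)|+\varepsilon$ and $\Lambda:=1+m+[X]_{H'}$. Then $\E^1m^2\le4\varepsilon^2$, and $\E^1\Lambda^2\le C$ by Lemma~\ref{lem:wp}. Since $\theta\le1$, also $\E^1m^{1+\theta}\le C\varepsilon^{1+\theta}$.

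\smallskip\noindent\textit{Step 1: the processes.}
Let $J\in L^1(\Omega^1;C([0,T];\R^d))$ have absolutely continuous paths, and let $k\ge0$ be an integrable random variable such that $|J_0|\le k$ and $|J'_t|\le K(|J_t|+\E^1|J_t|)+k$. As in \cite[Lemma~4.1]{FHSY}, apply Gronwall's inequality first to $\E^1|J_t|$ and then to $|J_t|$. This gives
\begin{equation}\label{eq:gronwall}
 \|J\|_\infty+[J]_1\le C(k+\E^1k).
\end{equation}
By \eqref{eq:G} and \eqref{eq:Delta}, this applies to $G$ and $\Delta$ with $k=|\phi(\xi)|$. Both processes are therefore bounded by $Cm$ and $Cm$-Lipschitz.

Every process $V$ that appears as an argument in $A,D,\bar A,\widehat A$ or $\bar D$ has the form $V_t=X_t+c(t)\Delta_t$, with $c:[0,T]\to[0,1]$ deterministic and affine. Thus
\begin{align}
 |V_t-V_s|&\le C\Lambda|t-s|^{H'},& W_2\big(\Law(V_t),\Law(V_s)\big)&\le C|t-s|^{H'},\label{eq:Vtime}\\
 |V_t-X_t|&\le Cm,& W_2\big(\Law(V_t),\mu_t\big)&\le C\varepsilon\le Cm.\label{eq:Vclose}
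\end{align}

\smallskip\noindent\textit{Step 2: H\"older bounds.}
Insert \eqref{eq:Vtime} into \eqref{eq:holder2}. Since $H'\theta=\kappa$ and $\Lambda^\theta\le\Lambda$,
\[
 \|\bar A\|_\kappa+\|\widehat A\|_\kappa\le C\Lambda,\qquad
 \|D\|_\kappa+\|\bar D\|_\kappa\le C(\Lambda+\widetilde\Lambda).
\]
By the Cauchy--Schwarz inequality, $\tE[(\Lambda+\widetilde\Lambda)\widetilde m]\le C\varepsilon\Lambda$. Submultiplicativity in \eqref{eq:weight} and \eqref{eq:ubar} now yields
\begin{equation}\label{eq:pathwise}
 \|u\|_\kappa\le C(m+\varepsilon\Lambda),\qquad\|\bar u\|_\kappa\le Cm\Lambda.
\end{equation}
The first two assertions follow.

\smallskip\noindent\textit{Step 3: the linearization error.}
Inserting \eqref{eq:Vclose} into \eqref{eq:holder2} gives $|\bar A_t-A_t|+|\widehat A_t-A_t|\le Cm^\theta$ and $|\bar D_t-D_t|\le C(m^\theta+\widetilde m^\theta)$. Hence
\begin{equation}\label{eq:errors}
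 |(\bar A_t-A_t)\Delta_t|+|(\bar A_t-\widehat A_t)\Delta_t|
 +\big|\tE[(\bar D_t-D_t)\widetilde\Delta_t]\big|\le Cm^{1+\theta}.
\end{equation}
The process $J:=\Delta-G$ starts at $0$ and solves
\[
 J'_t=A_tJ_t+\tE[D_t\widetilde J_t]+(\bar A_t-A_t)\Delta_t+\tE[(\bar D_t-D_t)\widetilde\Delta_t].
\]
So \eqref{eq:gronwall} with $k=Cm^{1+\theta}$ gives $\|J\|_\infty\le Cm^{1+\theta}$. By this bound and \eqref{eq:errors}, each term on the right of
\[
 T\sigma_t(\bar u_t-u_t)=J_t+t\,\tE[D_t\widetilde J_t]
 +t\,\tE[(\bar D_t-D_t)\widetilde\Delta_t]+t(\bar A_t-\widehat A_t)\Delta_t
\]
is at most $Cm^{1+\theta}$ in norm. This proves the third assertion.
\end{proof}

\begin{theorem}[Bismut formula]\label{thm:main}
Let Assumptions~\ref{ass:lip}, \ref{ass:b} and~\ref{ass:sigma} hold, and let $\mu\in\mathcal P_2(\R^d)$. For every $\phi\in L^2_\mu$ the weight \eqref{eq:weight} is well defined, and
\begin{equation}\label{eq:Mbound}
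 \E^1M^\phi=0\quad\PP^0\text{-a.s.},\qquad\E|M^\phi|^2\le C_Q\|\phi\|_{L^2_\mu}^2.
\end{equation}
For every bounded measurable $f$, the function $P_Tf$ is $L$-differentiable at $\mu$, with
\begin{equation}\label{eq:bismut}
 D^L_\phi(P_Tf)(\mu)=\E\big[f(X_T)M^\phi\big].
\end{equation}
More precisely, whenever $\|\phi\|_{L^2_\mu}\le1$,
\begin{equation}\label{eq:expansion}
 \Big|(P_Tf)\big(\mu\circ(\mathrm{Id}+\phi)^{-1}\big)-(P_Tf)(\mu)-\E\big[f(X_T)M^\phi\big]\Big|
 \le C_Q\|f\|_\infty\|\phi\|_{L^2_\mu}^{1+\theta(1-\rho)}.
\end{equation}
\end{theorem}

\begin{proof}
By linearity we may assume that $\varepsilon=\|\phi\|_{L^2_\mu}\le1$ and $|f|\le1$. Fix $\omega^0$. By Lemmas~\ref{lem:volterra} and~\ref{lem:estimates}, the progressively measurable processes $w:=\K u$ and $v:=\K\bar u$ are well defined. With H\"older's inequality, the same lemmas give
\begin{align*}
 \E^1\|w\|_{L^2}^2&\le C(1+N)\varepsilon^2,\\
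 \E^1\|v-w\|_{L^2}&\le C\sqrt{1+N}\,\big(\E^1\|\bar u-u\|_\infty\big)^{1-\rho}\big(\E^1\|\bar u-u\|_\kappa\big)^\rho
 \le C\sqrt{1+N}\,\varepsilon^{1+\theta(1-\rho)}.
\end{align*}
Since $\E^0N<\infty$, the first line proves \eqref{eq:Mbound}.

For $y\in\R^d$ and $z\in C([0,T];\R^d)$, put $\Phi(y,z):=f(x_T)$, where $x$ is the unique solution of the deterministic equation
\[
 x_t=y+\int_0^tb(s,x_s,\nu_s,r_s)\dd s+z_t.
\]
As $x_T$ is continuous in $(y,z)$, the function $\Phi$ is Borel. The equation for $Y$ gives $\Phi(Y_0,Z)=f(Y_T)$. Since $K_Hv=\int_0^\cdot\bar u_s\dd s$, Lemma~\ref{lem:coupling} gives $\Phi(Y_0,Z^v)=f(U_T)=f(X_T)$. Lemma~\ref{lem:girsanov} therefore yields
\[
 \big|\E^1f(Y_T)-\E^1[f(X_T)(1+M^\phi)]\big|\le C(1+N)\,\varepsilon^{1+\theta(1-\rho)}.
\]
Taking $\E^0$ proves \eqref{eq:expansion}. By \eqref{eq:Mbound}, the linear functional $\phi\mapsto\E[f(X_T)M^\phi]$ is bounded. Thus \eqref{eq:expansion} implies $L$-differentiability and \eqref{eq:bismut}.
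\end{proof}

Since $M^\phi$ is centered, we may subtract $(P_Tf)(\mu)$ from $f$ in \eqref{eq:bismut}. The Cauchy--Schwarz inequality then gives \cite[Corollary~4.8]{CZ}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main},
\[
 \|D^L(P_Tf)(\mu)\|_{L^2_\mu}\le C_Q\Big[(P_Tf^2)(\mu)-\big((P_Tf)(\mu)\big)^2\Big]^{1/2}.
\]
\end{corollary}

\begin{remark}
(i) Theorem~\ref{thm:main} contains \cite[Theorem~4.7]{CZ}. The additional estimate \eqref{eq:expansion} is uniform over $|f|\le1$. It says that the terminal law is Fr\'echet differentiable in total variation, with a power remainder. The only property of the switching process used in its proof is $\E^0N<\infty$.

(ii) In \cite{CZ}, $G$ is introduced as the $L^2$ derivative of the solution in the direction $\phi(\xi)$. We did not need this interpretation, but it follows by applying $\|\Delta-G\|_\infty\le C(m\wedge m^{1+\theta})$ to $\lambda\phi$, dividing by $\lambda$, and using dominated convergence as $\lambda\to0$.

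(iii) The bound \eqref{eq:pathwise} for $\bar u$ is a product of two variables which are only known to be square integrable. This is why Lemma~\ref{lem:girsanov} asks for a second moment of $w$ but not of $v$.
\end{remark}

\section{Applications}\label{sec:app}

We deduce the dependence on the transition rates by the likelihood-ratio argument of \cite[Section~5]{CZ}.

\subsection{Likelihood-ratio representation}

Let $\mathcal E:=\{(i,j):i\ne j,\ q_{ij}>0\}$, assumed nonempty, and let $q_*:=\min_{\mathcal E}q_{ij}$. Denote by $\mathcal Q_{\mathcal E}$ the set of generators whose positive off-diagonal entries are indexed exactly by $\mathcal E$. Its tangent space $\mathcal T_{\mathcal E}$ consists of the matrices with zero row sums whose off-diagonal entries vanish outside $\mathcal E$. Let $N_{ij}$ count the jumps from $i$ to $j$ on $[0,T]$, and let $O_i$ be the time spent in $i$. For $Q'\in\mathcal Q_{\mathcal E}$ and $\Xi\in\mathcal T_{\mathcal E}$, set
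\[
 L^{Q'}:=\prod_{(i,j)\in\mathcal E}\Big(\frac{q'_{ij}}{q_{ij}}\Big)^{N_{ij}}e^{-(q'_{ij}-q_{ij})O_i},\qquad
 S_\Xi:=\sum_{(i,j)\in\mathcal E}\Xi_{ij}\Big(\frac{N_{ij}}{q_{ij}}-O_i\Big).
\]
It is classical that $L^{Q'}\PP^0$ is a probability measure under which $r$ has generator $Q'$ on $[0,T]$; see \cite[Section~6]{Glasserman}.

This measure is equivalent to $\PP^0$. The relations defining $X$, $G$ and $M^\phi$ hold for a.e.\ fixed $\omega^0$ and do not involve $Q$, and $\E^1\|X\|^2_\infty$ and $\E^1\|G\|^2_\infty$ are bounded in $\omega^0$. Hence the same $X$ and $M^\phi$ are the solution and the weight for $Q'$. Writing $P_T^{Q'}f$ for the corresponding terminal expectation and $\mathcal D(Q'):=D^L(P_T^{Q'}f)(\mu)$, we obtain from Theorem~\ref{thm:main}
\begin{equation}\label{eq:LR}
 \langle\mathcal D(Q'),\phi\rangle_{L^2_\mu}=\E\big[f(X_T)M^\phi L^{Q'}\big].
\end{equation}

\subsection{Stability of Lions derivatives}

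\begin{theorem}\label{thm:stability}
In the setting of Theorem~\ref{thm:main}, put
\[
 |f|_*:=\inf_{c\in\R}\|f-c\|_\infty,\qquad
 d(Q,Q')^2:=\max_{i}\sum_{j:(i,j)\in\mathcal E}\frac{(q'_{ij}-q_{ij})^2}{q_{ij}}.
\]
\begin{enumerate}[(i)]
\item For every $Q'\in\mathcal Q_{\mathcal E}$, with $C_Q$ as in \eqref{eq:Mbound},
\[
 \|\mathcal D(Q')-\mathcal D(Q)\|_{L^2_\mu}\le C_Q^{1/2}|f|_*\big(e^{Td(Q,Q')^2}-1\big)^{1/2}.
\]
For $Q'$ in a bounded set, this is at most a constant times $|f|_*|Q'-Q|$.
\item The map $\mathcal D$ is Fr\'echet differentiable on $\mathcal Q_{\mathcal E}$, and
\[
 \langle\partial_\Xi\mathcal D(Q),\phi\rangle_{L^2_\mu}=\E[f(X_T)M^\phi S_\Xi].
\]
\item For $\Xi\in\mathcal T_{\mathcal E}$ with $|\Xi|\le q_*/2$,
\[
 \|\mathcal D(Q+\Xi)-\mathcal D(Q)-\partial_\Xi\mathcal D(Q)\|_{L^2_\mu}\le C_Q|f|_*|\Xi|^2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Define a linear map $\mathcal R:L^2(\PP^0)\to L^2_\mu$ by $\langle\mathcal RL,\phi\rangle_{L^2_\mu}=\E[f(X_T)M^\phi L]$. By \eqref{eq:Mbound}, subtracting a constant from $f$ does not change $\mathcal R$, and $\|\mathcal R\|\le C_Q^{1/2}|f|_*$. In view of \eqref{eq:LR}, it remains to estimate $L^{Q'}$ in $L^2(\PP^0)$.

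Let $Q''\in\mathcal Q_{\mathcal E}$ have rates $(q'_{ij})^2/q_{ij}$. Then
\[
 (L^{Q'})^2=L^{Q''}\exp\Big(\sum_{(i,j)\in\mathcal E}\frac{(q'_{ij}-q_{ij})^2}{q_{ij}}O_i\Big)
 \le L^{Q''}e^{Td(Q,Q')^2}.
\]
Thus $\E^0(L^{Q'}-1)^2\le e^{Td(Q,Q')^2}-1$. Together with $d(Q,Q')^2\le|Q'-Q|^2/q_*$, this proves (i).

For $|\Xi|\le q_*/2$, the function $s\mapsto L^{Q+s\Xi}$ is a product of $N$ factors of the form $1+s\Xi_{ij}/q_{ij}$ and one factor $e^{-sa}$ with $|a|\le C_Q|\Xi|$. At $0$ its value is $1$ and its derivative is $S_\Xi$. On $[0,1]$ its second derivative is bounded by $C_Q(1+N)^22^N|\Xi|^2$. Since $N$ has all exponential moments, Taylor's formula gives
\[
 \|L^{Q+\Xi}-1-S_\Xi\|_{L^2(\PP^0)}\le C_Q|\Xi|^2.
\]
Applying $\mathcal R$ proves (ii) and (iii) at $Q$, and any point of $\mathcal Q_{\mathcal E}$ can serve as $Q$.
\end{proof}

\appendix

\section{The stopped Girsanov expansion}\label{app:girsanov}

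\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
We use two standard devices: stopping the shift, and computing the relative entropy of its Girsanov density. Let
\[
 \tau:=T\wedge\inf\Big\{t:\int_0^t|v_s|^2\dd s\ge1\Big\},\qquad
 \bar v:=v\mathbf 1_{[0,\tau]},\qquad
 \bar M:=\int_0^T\langle\bar v_t,\mathrm dW_t\rangle.
\]
We have $\|\bar v\|_{L^2}=1\wedge\|v\|_{L^2}\le\|w\|_{L^2}+(1\wedge\|v-w\|_{L^2})$. Squaring, and using $(1\wedge x)^2\le x$, we get
\begin{equation}\label{eq:stop}
 \PP^1(\tau<T)\le\E^1\|\bar v\|_{L^2}^2\le2\ell.
\end{equation}

Since $\|\bar v\|_{L^2}\le1$, Novikov's condition holds for $R:=\exp(\bar M-\frac12\|\bar v\|_{L^2}^2)$. Under $R\,\PP^1$, the process $W-\int_0^\cdot\bar v_s\dd s$ is a Wiener process independent of $\mathscr F^1_0$, and the law of $\zeta$ is unchanged. Put $F:=\Phi(\zeta,Z^v)$ and $\bar F:=\Phi(\zeta,Z^{\bar v})$. Then $\E^1\Phi(\zeta,Z)=\E^1[\bar FR]$, so the difference to be estimated equals
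\[
 \E^1[\bar F(R-1-\bar M)]+\E^1[\bar F(\bar M-M)]+\E^1[(\bar F-F)(1+M)].
\]

For the first term, write
\[
 R-1-\bar M=(R-1-\log R)-\tfrac12\|\bar v\|_{L^2}^2.
\]
This is a difference of two nonnegative variables. They have equal means, because the left-hand side is centered. Hence $\E^1|R-1-\bar M|\le\E^1\|\bar v\|^2_{L^2}\le2\ell$.

For the second term, $\bar v-w=(v-w)\mathbf 1_{[0,\tau]}-w\mathbf 1_{(\tau,T]}$. The Burkholder--Davis--Gundy inequality with exponent $1$, the Cauchy--Schwarz inequality and \eqref{eq:stop} give
\[
 \E^1|\bar M-M|\le C\,\E^1\|v-w\|_{L^2}+C\,\E^1\big[\mathbf 1_{\{\tau<T\}}\|w\|_{L^2}\big]\le C\ell.
\]

Finally, $\bar F=F$ on $\{\tau=T\}$ and $\E^1M^2\le\ell$. By \eqref{eq:stop}, the third term is therefore bounded in absolute value by $2\E^1[\mathbf 1_{\{\tau<T\}}(1+|M|)]\le C\ell$.
\end{proof}

\end{document}
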